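\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bG}{{\mathbf G}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ejem}[teo]{Example}
\newtheorem{nota}[teo]{Remark}

\title{Transformations of irregular hypergeometric $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the algebraic transformation formulas between
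hypergeometric $\D$-modules $\M_A(\beta)$ with very generic parameters,
for connected matrices $A$ that need be neither homogeneous nor pointed.
The system determines $A$, and every formula is composed of monomial
changes of variables, contiguity relations and explicit reflections that
come from Fourier transforms in one or two variables. We also prove that
these reflections give all the equivalences between contiguity relations
at one fixed nondegenerate value of the variables. As an application,
hypergeometric functions and Gevrey series that are not related by such
formulas or by duality are algebraically independent.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the isomorphism problem for irregular
GKZ-hypergeometric systems. We ask when two of them become equal after an
algebraic change of variables and multiplication of the solutions by a
common factor. We begin with the definitions and with what is known.

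Let $A$ be an integer $d\times n$ matrix and $\beta\in\C^d$. We identify
$A$ with its set of columns, and we always assume that they are distinct,
nonzero and generate $\Z^d$. The hypergeometric $\D$-module $\M_A(\beta)$
of Gel'fand, Graev, Kapranov and Zelevinsky (see \cite{GKZ}) is defined on
$\C^A$ by the operators
\begin{equation}\label{gkz}
\partial^u-\partial^v\quad(u,v\in\N^A,\ Au=Av),\qquad
E_i-\beta_i=\sum_{a\in A}a_ix_a\partial_a-\beta_i\quad(1\le i\le d).
\end{equation}
These are the equations of the integrals
\begin{equation}\label{integral}
\int e^{f(t)}\,t^{-\beta}\,\frac{dt}{t},\qquad f(t)=\sum_{a\in A}x_at^a .
\end{equation}
The system is holonomic, and for generic $\beta$ its rank is the
normalized volume of $\Delta=\operatorname{conv}(A\cup\{0\})$
\cite{Adolphson}. It is irregular unless $A$ is homogeneous, that is,
contained in an affine hyperplane that misses the origin. Its slopes along
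coordinate subspaces were found by M. Schulze and U. Walther \cite{SW}, and
M.-C. Fern\'andez-Fern\'andez \cite{FF} constructed its Gevrey solutions
for every $A$ and counted them for very generic $\beta$. See
\cite{BF,Tan} for later work.

These results compute invariants of the system from the matrix. They do
not tell whether the system determines the matrix, since the invariants
depend on the coordinates. Indeed, there are non-monomial changes of
variables that turn a hypergeometric system into another one. The oldest
examples are the formulas of Euler and Pfaff and, in the irregular case,
Kummer's formula ${}_1F_1(a;c;z)=e^z\,{}_1F_1(c-a;c;-z)$.

R. Vid\=unas \cite{Vidunas} classified the algebraic transformations of
the Gauss equation. M. Saito \cite{Saito01} decided when $\M_A(\beta)$ and
$\M_A(\beta')$ are isomorphic, with the same matrix and the same variables.
The closest work to ours is that of J. Forsg{\aa}rd, L. F. Matusevich and
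A. Sobieska \cite{FMS}. They proposed a systematic study of the
transformations of $A$-hypergeometric functions. For homogeneous $A$ they
derived formulas from automorphisms of toric rings, and proved that those
given by permutations of the variables come from symmetries of $A$. Groups
of transformations of particular confluent families were constructed in
\cite{KK,Kimura,DM}, and related root systems occur among contiguity
operators in \cite{Hrabowski,Saito96}. We know of no result showing that a
list of formulas is complete for general irregular systems, or at a fixed
value of the variables.

The paper is organized as follows. In Section \ref{sec-prelim} we recall
the description of $\M_A(\beta)$ by twisted cohomology and study the
critical points of the integrand of (\ref{integral}).

In Section \ref{sec-pivots} we single out certain columns $a$ of $A$,
called pivots, by a combinatorial condition. To each pivot we attach a
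birational map $\sigma_a$ of $\C^A$, an affine reflection of the
parameters and a transformation formula (Proposition \ref{prop-formula}).
The mechanism is that the Fourier transform of an elementary function can
be elementary, as in \cite{EKP}.

Section \ref{sec-toric} contains the geometric part of the argument. Two
Laurent polynomials with the same critical points define two toric
structures on one projective variety, and we prove that a sequence of
pivots leads from the first to the second. Here we use the roots of
Demazure \cite{Demazure} in the form given by Cox \cite{Cox}.

In Section \ref{sec-fixed} we fix the variables. We prove that the
integrals (\ref{integral}) of two nondegenerate Laurent polynomials have
the same contiguity relations, up to Gamma factors, if and only if the
polynomials are related by pivots (Theorem \ref{teo-fixed}). The
coefficients are not assumed to be generic.

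In Section \ref{sec-generic} we fix the parameters. We prove that if
$\M_A(\beta)$ and $\M_{A'}(\beta')$ are related by any algebraic
correspondence, for a single very generic $\beta$ and a single very generic
$\beta'$, then $A\simeq A'$ and the correspondence is a product of pivots
(Theorem \ref{teo-main}). In both sections the critical points are
recovered from the $p$-curvature. The use of its eigenvalues as a classical
limit of a $\D$-module goes back to N. Katz \cite{Katz70,Katz82} and
M. Kontsevich \cite{Kontsevich}.

Finally, in Section \ref{sec-indep} we deduce an algebraic independence
theorem for any finite family of hypergeometric functions with
algebraically related arguments. For results of this kind in one variable
see \cite{Katz90,RS}.

Two kinds of identities are not covered by our results. Some require
special parameters, like the quadratic transformations of Gauss. Others
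require degenerate values of the variables, like the formulas of Thomae for
${}_3F_2(1)$.

\section{Hypergeometric connections and critical points}\label{sec-prelim}

Let $N$ be the normalized volume of $\Delta$ and let $\cF$ be the set of
facets of $\Delta$ that contain the origin. This set is empty when the
origin is an interior point. For $F\in\cF$ let $\ell_F$ be the primitive
integer linear form that vanishes on $F$ and is nonnegative on $A$. We
write $T$ for the $d$-dimensional torus with coordinates $t$, and
$\theta_i=t_i\partial/\partial t_i$.

\begin{defi}
The matrix $A$ is \emph{connected} if $n>d$ and $A$ is not the disjoint
union of two nonempty sets whose ranks add up to $d$. A parameter $\beta$
is \emph{nonresonant} if $\ell_F(\beta)\notin\Z$ for all $F\in\cF$. It is
\emph{very generic} if its coordinates are algebraically independent over
$\Q$.
\end{defi}

Every hypergeometric system is an exterior product of connected systems and
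of systems of rank one. If $A$ is connected, then $N\ge2$ and each
$F\in\cF$ omits at least two columns.

We denote by $V_A(\beta)$ the generic fibre of the algebraic $\D$-module
$\M_A(\beta)$. It is a vector space over $\C(x)$ with an integrable
connection, of dimension $N$ if $\beta$ is nonresonant \cite{Adolphson}.
Two connections are \emph{projectively equivalent} if they become
isomorphic after one of them is tensored with a connection of rank one.

\begin{lema}\label{lema-twisted}
Let $\beta$ be nonresonant and let $Q\neq0$ be a $\C[\N A]$-submodule of
$\C[t^{\pm1}]$ spanned by monomials. Then
$$V_A(\beta)\simeq \big(\C(x)\otimes Q\,e^f\big)\Big/\sum_i(\theta_i-\beta_i)
\big(\C(x)\otimes Q\,e^f\big),$$
compatibly with inclusions between such modules $Q$.
\end{lema}

\begin{proof}
The quotient of $\C(x)\langle\partial\rangle$ by the toric operators is
$\C(x)\otimes\C[\N A]e^f$, and right multiplication by $E_i$ becomes
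$\theta_i$. This proves the claim for $Q=\C[\N A]$.

For any $Q$, the module $\C[t^{\pm1}]/Q$ is a union of graded submodules
with finite filtrations whose quotients are $t^m\C[\N(A\cap\tau)]$, where
$\tau$ is a face contained in some $F\in\cF$. On the corresponding twisted
module, $\ell_F(\theta-\beta)$ acts as the nonzero scalar
$\ell_F(m-\beta)$. Hence the Koszul complex of the operators
$\theta_i-\beta_i$ is exact there, and $Q\subseteq\C[t^{\pm1}]$ induces an
isomorphism.
\end{proof}

Multiplication by $t^m$ gives the contiguity isomorphism
$V_A(\beta)\simeq V_A(\beta+m)$ for $m\in\Z^d$. If $\lambda$ is a function
with values in $T$, the substitution $t\mapsto\lambda t$ shows that
replacing $x$ by $\lambda\cdot x=(\lambda^ax_a)_a$ only twists the
connection by $\lambda^\beta$.

Let $K$ be an algebraically closed field of characteristic zero, and let
$f\in K[t^{\pm1}]$ have Newton polytope $\Delta$ (the origin is always
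included). Recall that $f$ is \emph{nondegenerate} if, for every face
$\tau$ of $\Delta$ with $0\notin\tau$, the polynomials $\theta_if_\tau$
have no common zero in $T$. This holds for generic coefficients
\cite{Kouchnirenko}. Set
$$\gamma=\theta f=\sum_a x_at^a\,a,\qquad
P_F=\ell_F(\gamma)=\sum_a\ell_F(a)x_at^a .$$

Let $X$ be the normal projective toric variety of $\Delta$. The monomials
$t^m$ with $m\in\Delta\cap\Z^d$ form a basis of $H^0(X,H)$, where $H$ is
the zero divisor of the section $1$. Nondegeneracy says that the sections
$1,\gamma_1,\dots,\gamma_d$ have no common zero. So they define a finite
map of degree $N$,
$$\pi:X\longrightarrow\PP^d .$$
Thus \emph{$X$ is the normalization of $\PP^d$ in $K(t)$, and $H$ is the
inverse image of the hyperplane at infinity}. The points of a general fibre
of $\pi$ are the critical points of $e^ft^{-\gamma}$.

The $T$-invariant prime divisors not contained in $H$ are the divisors
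$D_F$ with $F\in\cF$. On $X\setminus H$ we have
$\operatorname{div}t^m=\sum_F\ell_F(m)D_F$. The map $\pi$ sends $D_F$ onto
the hyperplane $\Pi_F=\{\ell_F(\gamma)=0\}$. Since these hyperplanes are
distinct,
\begin{equation}\label{eq-RF}
\pi^*\Pi_F=h_FD_F+R_F ,
\end{equation}
where $h_F\ge1$ and $R_F$ is the closure of the divisor of $P_F$ in $T$.
If the support of $f$ is connected, then $R_F\ne0$. If the coefficients of
$f$ are generic, then $R_F$ is reduced by Bertini's theorem.

The next lemma follows the classical method of combining double
transitivity with a transposition.

\begin{lema}\label{lema-monodromy}
Let $A$ be connected, let $x$ and $\gamma$ be indeterminates, and let
$t^{(1)},\dots,t^{(N)}$ be the solutions of $\theta f(t)=\gamma$.
\begin{enumerate}
\item[1)] The coordinates of $s=t^{(1)}/t^{(2)}$ are algebraically
independent, and $\C(x,t^{(1)},t^{(2)})$ is purely transcendental over
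$\C(s)$. The same holds over $\FF_p$ for large $p$.
\item[2)] For all fields $K\supseteq\C(x)$ and $k\supseteq\C(\gamma)$, the
Galois group of these points over $\operatorname{Frac}(K\otimes_\C k)$ is
the symmetric group $S_N$.
\end{enumerate}
\end{lema}

\begin{proof}
Put $y_a=x_at^a$. The triples $(x,t,s)$ with $s\ne1$ and
$\theta f(st)=\theta f(t)$ are defined by $\sum_a(s^a-1)y_a\,a=0$. Those
with a given set $A_1=\{a:s^a=1\}\neq A$ form a variety of dimension at most
$$d+(d-\operatorname{rk}A_1)+(n-\operatorname{rk}(A\setminus A_1)).$$
By connectedness this is less than $n+d$ unless $A_1=\emptyset$. For
$A_1=\emptyset$ we get a vector bundle over an open subset of $T\times T$.
It is therefore the only component that dominates the $(x,\gamma)$-space.
This proves 1), and shows that the Galois group over $\C(x,\gamma)$ is
doubly transitive.

Up to a unit, the Jacobian of $(x,t)\mapsto(x,\gamma)$ is
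$$J(y)=\det\Big(\sum_ay_a\,aa^{\top}\Big)=\sum_\sigma\det(A_\sigma)^2\prod_{a\in\sigma}y_a ,$$
where $\sigma$ runs over the bases contained in $A$. This polynomial has
degree one in each variable. A factorization would thus split $A$ into two
sets that meet every basis in fixed numbers of elements, and $A$ would not
be connected. So $J$ is irreducible.

The divisor $\{J=0\}$ dominates the $x$-space. Otherwise it would be
$T$-invariant and all bases would have the same sum, which fails for two
bases that differ in one column. It also dominates the $\gamma$-space.
Otherwise $J=J_0(Ay)$ with $J_0$ irreducible, and restriction to
$\C^\sigma$ shows that $J_0$ is a product of $d$ linear forms. Then $d=1$
and $\sum a^2y_a$ is proportional to $\sum ay_a$, which is false.

At a general point of $\{J=0\}$ the matrix $\sum y_aaa^\top$ has a
one-dimensional kernel, spanned by a vector $v$. The gradient of $J$ is
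proportional to $(\langle v,a\rangle^2)_a$. No $\partial J/\partial y_a$
vanishes identically on $\{J=0\}$, so $\langle v,a\rangle\ne0$ for all $a$.
The conormal line of the image $\mathcal B$ of $\{J=0\}$ is spanned by
$$\langle v,d\gamma\rangle-\sum_a\langle v,a\rangle t^a\,dx_a ,$$
and so it determines $t$. Hence there is exactly one ramification point
over a general point of $\mathcal B$, and it is simple. The inertia group
along $\mathcal B$ is generated by a transposition.

Since $\mathcal B$ dominates both factors, the compositum of the algebraic
closures of $\C(x)$ and $\C(\gamma)$ is unramified along $\mathcal B$. The
Galois group over this compositum therefore contains a transposition. It is
normal in a doubly transitive group, so it is $S_N$. Enlarging the two
algebraically closed fields gives a regular extension, which does not
change the group.
\end{proof}

\section{Transformations of $\M_A(\beta)$ associated with a pivot}\label{sec-pivots}

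Our aim in this section is to construct the basic transformation formulas.
Here $A$ need not be connected.

\begin{defi}\label{def-pivot}
A column $a\in A$ is a \emph{pivot} if there are $F,G\in\cF$, possibly
equal, such that:
\begin{enumerate}
\item[1)] $\ell_E(a)=\delta_{EF}+\delta_{EG}$ for all $E\in\cF$;
\item[2)] $b+c-a\in A\cup\{0\}$ whenever $b,c\in A$, $\ell_F(b)>0$ and
$\ell_G(c)>0$;
\item[3)] $\ell_F(b)\le1$ for all $b\in A\setminus\{a\}$.
\end{enumerate}
We then set $I_a=\{F,G\}$, $\varepsilon_a=|I_a|/2$ and
$a^\vee=\sum_{E\in I_a}\ell_E$. Since $a^\vee(a)=2$, the map
$s_a(m)=m-a^\vee(m)a$ is a reflection of $\Z^d$.
\end{defi}

\begin{lema}\label{lema-normal}
Assume that $a$ satisfies 1) and 2). If $F=G$, then $a$ is a pivot. If
$F\ne G$, then $a$ is the only column on which both $\ell_F$ and $\ell_G$
are positive. In that case either $a$ is a pivot, or some vertex $b$ of
$\Delta$ is a pivot with $I_b=\{F\}$.
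\end{lema}

\begin{proof}
Suppose that $b\ne a$ has $\ell_F(b)>0$ and $\ell_G(b)\ge\ell_G(a)$. Then 2)
gives $a+j(b-a)\in A$ for all $j\ge0$, which is impossible. This proves the
first two assertions.

Let $F\ne G$, and suppose that 3) fails for both $F$ and $G$. Take $b,c\in
A$ with $\ell_F(b)\ge2$ and $\ell_G(c)\ge2$. Both forms are positive on
$b+c-a$, so $b+c=2a$. Hence $\ell_E(b)=2\delta_{EF}$, and $b$ is the only
column with $\ell_F\ge2$. In particular $b$ is a vertex. If $\ell_F$ is
positive on $b',b''\in A$, two applications of 2) give
$b'+b''-b=b''+(b'+c-a)-a\in A\cup\{0\}$.
\end{proof}

Fix a pivot $a$ and assume $x_a\neq0$. Let $y=x_at^a$. Let $B$ be the sum
of the other terms of $f$ with $\ell_F=1$, and let $C_j$ be the sum of the
terms with $\ell_F=0$ and $\ell_G=j$. Introduce one variable $u_E$ for each
$E\in I_a$, and put
$$\widehat f(u,t)=\sum_bx_bt^b\prod_{E\in I_a}u_E^{\ell_E(b)}=
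\begin{cases}yu_F^2+Bu_F+C_0&\text{if }F=G,\\
yu_Fu_G+Bu_F+\sum_jC_ju_G^j&\text{if }F\ne G.\end{cases}$$
As a function of $u$, the polynomial $\widehat f-\sum\tau_Eu_E$ has exactly
one critical point. Let $\widehat f^*(\tau,t)$ be the critical value and
let $f^a(t)=\widehat f^*(1,t)$. In the two cases,
$$f^a=C_0-\frac{(1-B)^2}{4y},\qquad\qquad
f^a=\sum_jC_j\Big(\frac{1-B}{y}\Big)^j-\frac{1-B}{y}.$$

All the exponents of $f^a$ lie in $s_a(A\cup\{0\})$. To see this, let
$b,b_i$ be exponents of $B$ and let $c$ be an exponent of $C_j$. We have
$-a=s_a(a)$ and $b-a=s_a(b)$. If $F=G$, the reflection fixes $c$ and
$b_1+b_2-a$. If $F\ne G$ and $i\le j$, then
$$c+b_1+\dots+b_i-ja=s_a\big(c+(b_1-a)+\dots+(b_i-a)\big).$$
In both cases condition 2) applies. We can therefore define $\kappa_a$ and
$\sigma_a$ by
\begin{equation}\label{eq-sigma}
f^a(t)=\kappa_a(x)+\sum_{b\in A}\sigma_a(x)_b\,t^{s_ab},\qquad
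\sigma_a(\beta)=s_a\beta-\varepsilon_aa .
\end{equation}

\begin{lema}\label{lema-coordinates}
The formulas $\tilde t^{\,m}=t^m\prod_{E\in I_a}P_E^{-\ell_E(m)}$ define a
birational change of variables, and
$$f^a(\tilde t)=f(t)-\sum_{E\in I_a}P_E,\qquad(\theta f^a)(\tilde t)=(\theta f)(t).$$
The functions $t^b$ and the functions $\tilde t^{\,s_ab}$, for $b\in
A\cup\{0\}$, span the same vector space. The map $x\mapsto\sigma_a(x)$ is
birational.
\end{lema}

\begin{proof}
We have $\widehat f(u,\tilde t)=f(t)$ for $t^m=\tilde t^{\,m}\prod
u_E^{\ell_E(m)}$. For $\tau=1$ and nonzero $u_E$, the critical point
equations are $u_E=P_E(t)$. The critical point is a rational function of
$\tilde t$, hence so is $t$. This also gives the first equality.

Differentiating the critical value with respect to $\tilde t$ gives the
second equality. Differentiating with respect to $x_b$ gives
$t^b=(\partial f^a/\partial x_b)(\tilde t)$. So the first vector space is
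contained in the second one, and their dimensions are equal.

Finally, apply the construction to $f^a$ and the pivot $-a$ of $s_aA$,
whose linear forms are the $-\ell_E$. We recover $f$ in the variables
$(-1)^{a^\vee(m)}t^m$. Thus $\sigma_a^2$ only changes some signs.
\end{proof}

\begin{prop}\label{prop-formula}
Let $\beta$ be nonresonant. Then $V_A(\beta)$ is projectively equivalent to
$\sigma_a^*V_A(\sigma_a\beta)$. The local solutions of $\M_A(\beta)$ at a
general point are the functions
$$x_a^{-\varepsilon_a}\,e^{\kappa_a(x)}\,\varphi(\sigma_ax),$$
where $\varphi$ is a solution of $\M_A(\sigma_a\beta)$.
\end{prop}

\begin{proof}
Consider the modules
$$\cE=\C(x)[t^{\pm1},u]\,e^{\widehat f},\qquad
\cE^*=\C(x)[t^{\pm1},\tau]\,y^{-\varepsilon_a}e^{\widehat f^*}.$$
The Fourier transform of $\cE$ in the variables $u$ is the cokernel of the
derivatives $\partial_{u_E}$ on $\cE[\tau]e^{-\sum\tau_Eu_E}$. If $F=G$, a
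translation of $u_F$ turns $\widehat f-\tau_Fu_F$ into $\widehat
f^*+yv^2$. If $F\neq G$, take $v=yu_G+B-\tau_F$ as a new variable. Then
$\widehat f-\sum\tau_Eu_E=\widehat f^*+vv'$, where $v'-u_F$ is a polynomial
that does not involve $u_F$. This change of variables has Jacobian $\pm y$.
The Gaussian integral shows in both cases that the Fourier transform is
$\cE^*$. So there is a bijection $\cE\to\cE^*$ that matches the displayed
generators, commutes with the operators in $x$ and $t$, and turns
$\partial_{u_E}$ into $\tau_E$ and $u_E$ into $-\partial_{\tau_E}$.

We now take the coinvariants of the operators $\theta_i-\beta_i$ and
$\eta_E=u_E\partial_{u_E}-\ell_E(\theta)$. The $\eta_E$ annihilate
$\widehat f$ and act diagonally on $\cE$. Setting $u=1$ identifies their
common kernel with $\C(x)\otimes Qe^f$, where $Q$ is spanned by the $t^m$
with $\ell_E(m)\ge0$ for $E\in I_a$. By Lemma \ref{lema-twisted} the
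coinvariants are $V_A(\beta)$.

On $\cE^*$ the operator $\eta_E$ becomes
$-(\tau_E\partial_{\tau_E}+\ell_E(\theta)+1)$. It annihilates the
generator, because $\varepsilon_a\ell_E(a)=1$. Setting $\tau=1$ identifies
the common kernel with $\C(x)\otimes Q^*y^{-\varepsilon_a}e^{f^a}$, where
$Q^*$ is spanned by the $t^m$ with $\ell_E(m)\le0$ for $E\in I_a$. Apply
Lemma \ref{lema-twisted} to the matrix $s_aA$ and the nonresonant parameter
$\beta+\varepsilon_aa$. The coinvariants are
$\sigma_a^*V_A(\sigma_a\beta)$ twisted by
$x_a^{-\varepsilon_a}e^{\kappa_a}$.
\end{proof}

We denote by $\cW_A$ the set of finite compositions of the maps $\sigma_a$,
including the identity. Its elements act on both $x$ and $\beta$.

\begin{ejem}
For $A=\left(\begin{smallmatrix}1&0&1\\0&1&1\end{smallmatrix}\right)$ the
third column is a pivot with $F\neq G$. We find
$$\sigma(x)=\Big(\frac{x_1}{x_3},\frac{x_2}{x_3},-\frac1{x_3}\Big),\qquad
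\kappa=-\frac{x_1x_2}{x_3},\qquad\sigma(\beta)=(-\beta_2-1,-\beta_1-1).$$
This is Kummer's formula. For the matrix of the Gauss equation all four
columns are pivots, and their reflections generate a group of order $24$.
\end{ejem}

\begin{ejem}
The matrix $\left(\begin{smallmatrix}1&0&3\\0&2&1\end{smallmatrix}\right)$,
which is the running example of \cite[Section 3]{FF}, has no pivot. After we
add the column $(6,0)$, the second column becomes a pivot with $F=G$. Then
$\kappa=0$, $\sigma(\beta)=(\beta_1,-\beta_2-1)$ and
$$\sigma(x)=\Big(x_1,\,-\frac1{4x_2},\,\frac{x_3}{2x_2},\,x_4-\frac{x_3^2}{4x_2}\Big).$$
This map exchanges the coordinate hyperplane $x_4=0$ with the quadric
$x_3^2=4x_2x_4$.
\end{ejem}

\section{Laurent polynomials with the same critical points}\label{sec-toric}

In this section $K$ is algebraically closed of characteristic zero. Let
$f(t)$ and $f'(t')$ be nondegenerate Laurent polynomials over $K$ with
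connected supports, which generate lattices $M$ and $M'$. Constant terms
play no role and are not counted in the support. Objects attached to $f'$
carry a prime.

\begin{defi}
We say that $f$ and $f'$ are \emph{linked} if there are identifications
$K(t)=K(t')$ and $M\otimes\Q=M'\otimes\Q$ such that $\gamma'-\gamma$ is
constant and $t'^m/t^m\in K(\gamma)$ for all $m$ in a sublattice $M_0$ of
finite index in $M\cap M'$.
\end{defi}

Linked polynomials have the same $X$ and the same $H$, by the description
of $X$ as a normalization.

\begin{lema}\label{lema-flip}
Let $f$ and $f'$ be linked. Assume that $M_0=M=M'$, or that all the
divisors $R_F$ and $R'_{F'}$ are reduced. Then $M=M'$, $\gamma=\gamma'$,
and there is a set $I\subseteq\cF$ with the following properties.
\begin{enumerate}
\item[1)] After multiplying $t'$ by a point of $T'(K)$,
$$t'^m=t^m\prod_{F\in I}P_F^{-\ell_F(m)},\qquad
f'=f-\sum_{F\in I}P_F+\text{constant}.$$
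\item[2)] We have $h_F=1$ for $F\in I$. The $T'$-invariant prime divisors
outside $H$ are the $R_F$ with $F\in I$ and the $D_F$ with $F\notin I$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\Pi$ be a prime divisor in the affine $\gamma$-space, and let
$\lambda(m)$ be the order of $t'^m/t^m$ along $\Pi$. Comparing the parts of
the divisors that lie over $\Pi$ gives
$$\ell'(m)D'-\ell(m)D=\lambda(m)\,\pi^*\Pi\qquad(m\in M_0).$$
Here $(\ell,D)=(\ell_F,D_F)$ if $\Pi=\Pi_F$, and this term is absent if
$\Pi$ is none of the $\Pi_F$. The same convention applies to $(\ell',D')$.

If either term is present, then $\pi^*\Pi$ has at least two components by
(\ref{eq-RF}). So both terms are present, and there are two possibilities.
Either $D=D'$, $\ell=\ell'$ and $\lambda=0$, or
$$D\ne D',\qquad\pi^*\Pi=hD+h'D',\qquad\lambda=-\ell/h=\ell'/h'.$$
Let $I$ be the set of facets of the second kind. For them $h=h'=1$. Under
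the first assumption this holds because $\lambda$ is integral and
$\ell,\ell'$ are primitive. Under the second it holds because $R=h'D'$ and
$R'=hD$. This proves 2).

For $m\in M_0$, the quotient of the two sides of the first formula in 1) is
a rational function of $\gamma$ with no zeros or poles in affine space. So
it is constant. For any $m\in M$, a power of the right side is thus a
constant times a monomial in $t'$, and this forces $m\in M'$. By symmetry
$M=M'$, and the formula follows for all $m$.

Finally, $\langle\gamma,d\log t'\rangle=d(f-\sum_IP_F)$ and
$\langle\gamma',d\log t'\rangle=df'$. Hence
$\langle\gamma'-\gamma,d\log t'\rangle$ is the differential of a rational
function. Its residues vanish, so $\gamma'=\gamma$. The second formula in
1) follows.
\end{proof}

The next proposition is the key step in both classification theorems.

\begin{prop}\label{prop-generation}
Let $f$ and $f'$ be nondegenerate and satisfy the conclusions of Lemma
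\ref{lema-flip}. Let $A\subseteq(\Delta\cap M)\setminus\{0\}$ generate $M$
and contain the support of $f=\sum_{b\in A}x_bt^b$. Suppose that
$$W=\operatorname{span}_K\{t^b:\ b\in A\cup\{0\}\}$$
is also spanned by monomials in $t'$, and that one of the following holds:
\begin{enumerate}
\item[i)] the $x_b$ with $b\in A$ are algebraically independent over $\Q$;
\item[ii)] $A\cup\{0\}=\Delta\cap M$.
\end{enumerate}
Then there is $w\in\cW_A$, defined at $x$, such that
$$f'=\text{constant}+\sum_{b\in A}w(x)_b\,t'^{\,\Lambda^{-1}b},$$
where $\Lambda$ is the linear part of the action of $w$ on the parameters.
\end{prop}

\begin{proof}
We use induction on $|I|$. There is nothing to prove if $I=\emptyset$.
Otherwise it is enough to find a pivot $a$ with $x_a\ne0$ and
$I_a\subseteq I$. Indeed, by Lemma \ref{lema-coordinates}, replacing
$(f,t)$ by $(f^a,\tilde t)$ does not change $W$ or $\gamma$. So it does not
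change $X$ or $\pi$, and $f^a$ is nondegenerate with Newton polytope
$s_a\Delta$. The divisors of the $\tilde t^{\,m}$ show that $R_E$ takes the
place of $D_E$ for $E\in I_a$. The hypotheses then hold for $f^a$, $s_aA$
and $I\setminus I_a$.

\medskip
\emph{Step 1: the automorphism group.} Let $\bG\subseteq GL(W)$ be the
identity component of the group of automorphisms of the $K$-algebra $K[W]$
that preserve $W$. It acts on $X$ and preserves $H$. It contains $T$ and
$T'$. These are maximal tori, since a torus acting faithfully on $X$ has
dimension at most $d$. Hence they are conjugate in $\bG$.

We use the homogeneous coordinate ring of $X$ \cite{Cox}. It has one
variable $u_\rho$ for each facet $\rho$ of $\Delta$ and is graded by the
class group. Since $X$ is complete, $1$ is its only monomial of degree
zero. Every vector field on $X$ of nonzero $T$-weight is a multiple of a
\emph{root} $\mu\,\partial/\partial u_\rho$, where $\mu\neq u_\rho$ is a
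monomial of the same degree as $u_\rho$. Indeed, if $t^e$ has a pole along a
boundary divisor, then $t^e\lambda(\theta)$ is regular there only when the
pole is simple and $\lambda$ is proportional to the normal of that facet.

The roots in $\operatorname{Lie}\bG$ have $\rho\in\cF$, because $H$ is
preserved. We write them as $\mu\partial_E$. The group $\bG$ is generated by
$T$ and the substitutions $u_E\mapsto u_E+c\mu$. Let $\widetilde\bG$ be the
group of graded automorphisms generated by these substitutions and the
diagonal ones.

For $F\in I$ we have $P_F=u_Fu'_F$, where $u'_F$ is an equation of $R_F$.
For $F\in\cF\setminus I$ put $u'_F=u_F$. The conjugacy of $T$ and $T'$ gives
$g\in\widetilde\bG$ that maps the set $\{u_E\}_{E\in\cF}$ onto the set
$\{u'_E\}_{E\in\cF}$, up to scalars.

\medskip
\emph{Step 2: the orbit of a variable.} For $G\in\cF$, let $O_G$ be spanned
by $u_G$ and the monomials $\mu$ such that $\mu\partial_G$ is a root in
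$\operatorname{Lie}\bG$. We claim that $O_G$ is stable under every root
$\nu\partial_E\in\operatorname{Lie}\bG$. It is clear that
$\nu\partial_E(u_G)\in O_G$. Let $\mu\partial_G$ be a root in
$\operatorname{Lie}\bG$ with $u_E\mid\mu$. If $u_G\nmid\nu$, then
$$[\nu\partial_E,\mu\partial_G]=\nu\partial_E(\mu)\,\partial_G ,$$
so $\nu\partial_E(\mu)\in O_G$. If $u_G\mid\nu$, then $\mu\nu/u_Eu_G$ is a
monomial of degree zero. So $\mu=u_E$, $\nu=u_G$ and
$\nu\partial_E(\mu)=u_G$. This proves the claim. It follows that $O_G$ is
the span of the orbit $\widetilde\bG u_G$.

\medskip
\emph{Step 3: the choice of $a$.} Take $F\in I$. The span $O$ of the orbit
of $u'_F$ is one of the spaces $O_E$, by Step 1. Let
$\cC=\{E\in\cF:O_E=O\}$, and let $O^-$ be spanned by the monomials of $O$
other than the $u_E$ with $E\in\cC$.

The subspace $O^-$ is stable under $\widetilde\bG$. For suppose that a root
$\nu\partial_E$ sends a monomial $\mu\in O$ to a nonzero multiple of $u_L$,
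with $L\in\cC$. Since $\nu\ne1$, we get $\nu=u_L$ and $\mu=u_E$. Then
$O_L\subseteq O_E\subseteq O$, so $E\in\cC$ and $\mu\notin O^-$.

Hence the elements $gu_E$ with $E\in\cC$ form a basis of $O/O^-$. Up to
scalars, this basis contains $u'_F$ and all the $u_L=u'_L$ with
$L\in\cC\setminus I$. By linear independence, some variable $u_G$ with
$G\in\cC\cap I$ is a term of $u'_F$. Then $u_Fu_G$ is a term of $P_F$. It
corresponds to a column $a$ with $x_a\ne0$ that satisfies condition 1) of
Definition \ref{def-pivot}.

Let $b\in A\setminus\{a\}$ have $\ell_F(b)>0$, and write the monomial
corresponding to $t^b$ as $u_F\mu$. Then
$\mu\partial_G\in\operatorname{Lie}\bG$. In case i) this holds because $\mu$
is a term of $u'_F\in O_G$. In case ii) it holds because $W$ is a whole
graded piece of the coordinate ring. Now $\mu\partial_G$ sends $t^c$ to
$\ell_G(c)t^{b+c-a}$, and it preserves $W$. This is condition 2).

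Lemma \ref{lema-normal} now provides the required pivot, since the
coefficients of $f$ at the nonzero vertices of $\Delta$ do not vanish.
\end{proof}

\section{Transformations at a fixed value of the variables}\label{sec-fixed}

Let $f$ be a nondegenerate Laurent polynomial with coefficients in an
algebraically closed field $K$ of characteristic zero. In this section
$\beta$ is a vector of indeterminates. The contiguity relations of the
integrals (\ref{integral}) are encoded in the algebraic Mellin transform
\cite{LS}
$$\cC_f=K(\beta)[t^{\pm1}]e^f\Big/\sum_i(\theta_i-\beta_i)\,K(\beta)[t^{\pm1}]e^f .$$
It has dimension $N$ over $K(\beta)$ \cite{Adolphson}. The monomials act on
it semilinearly, with $t^mr(\beta)=r(\beta-m)t^m$.

\begin{defi}
We say that $\cC_f$ and $\cC_{f'}$ are \emph{equivalent} if, for some
identification $M=M'$ of the two lattices, there are $c\in K^d$, nonzero
functions $r_m\in K(\beta)$ and a $K$-linear bijection
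$\Phi:\cC_f\to\cC_{f'}$ such that
$$\Phi\,r(\beta)=r(\beta+c)\,\Phi\quad(r\in K(\beta)),\qquad
\Phi\,t^m=r_m(\beta)\,t'^m\,\Phi\quad(m\in M).$$
\end{defi}

This is the algebraic form of a formula, valid for all parameters, that
relates the integrals for $f$ to those for $f'$. The multipliers $r_m$
allow for Gamma factors and exponentials, and contiguous integrals may
appear with rational coefficients.

\begin{teo}\label{teo-fixed}
Let $f$ and $f'$ be nondegenerate Laurent polynomials with connected
supports. The following statements are equivalent:
\begin{enumerate}
\item[1)] $\cC_f$ and $\cC_{f'}$ are equivalent.
\item[2)] Up to a constant term, a lattice isomorphism and the action of
$T(K)$, the polynomial $f'$ is the image of $f$ under an element of
$\cW_{\overline A}$ defined at $f$, where
$\overline A=(\Delta\cap M)\setminus\{0\}$.
\end{enumerate}
In particular, the equivalence class of $\cC_f$ determines the Newton
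polytope of $f$ up to a lattice isomorphism.
\end{teo}

We will reduce modulo primes as follows. Choose a finitely generated subring
$R$ of the ground field over which the finitely many data are defined. We
enlarge and localize $R$ when necessary. For a large prime $p$, let $k_p$ be
the residue field of a minimal prime over $pR$. Each nonzero element of $R$
has nonzero image in $k_p$ for large $p$. We write $g^{(p)}$ for the result
of raising the coefficients of $g$ to the power $p$.

\begin{proof}
$2)\Rightarrow1)$. It suffices to treat one pivot. The proofs of Lemma
\ref{lema-twisted} and Proposition \ref{prop-formula} remain valid for a
fixed $x$ with $x_a\ne0$, and they give a bijection
$\Phi:\cC_f\to\cC_{f^a}$. Suppose that $\ell_E(m)\ge0$ for $E\in I_a$. Then
$t^m$ is induced by the operator $t^m\prod u_E^{\ell_E(m)}$ on $\cE$. The
Fourier transform of this operator is $t^m\prod\tau_E^{-\ell_E(m)}$ times a
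product of affine functions of the $\tau_E\partial_{\tau_E}$. On the
coinvariants this product is a nonzero polynomial in $\beta$. Such vectors
$m$ generate $M$, so $\Phi$ is an equivalence.

\medskip
$1)\Rightarrow2)$. Choose bases of $\cC_f$ and $\cC_{f'}$ formed by classes
of monomials, and reduce modulo a large prime $p$. The operators $t_j^p$ are
now $k_p(\beta)$-linear. The generator $e^f$ is annihilated by
$\beta_i-\theta_if$, where $\theta_if$ acts as a Laurent polynomial.
Jacobson's formula gives
$$(\beta_i-\theta_if)^p-(\beta_i-\theta_if)=\beta_i^p-\beta_i-\sum_aa_ix_a^pt^{pa}.$$
The right side is central, so it annihilates the whole module.

Put $\gamma=\beta^p-\beta$, coordinatewise. We have shown that the joint
eigenvalues of $(t_1^p,\dots,t_d^p)$ solve $\theta f^{(p)}(t)=\gamma$. The
$N$ solutions form one Galois orbit over $k_p(\gamma)$. They still do over
$k_p(\beta)$, because this extension has degree $p^d$ and $p>N$. Hence each
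solution occurs exactly once. The same holds for $f'$.

Next, $\Phi t_j^p\Phi^{-1}=g_j\,t_j'^{\,p}$, where
$g_j=\prod_{i=0}^{p-1}r_{e_j}(\beta-ie_j)$. Since $t_j^p$ commutes with every
$t^m$, the function $g_j$ is invariant under integer translations. So it is
a rational function of $\gamma$, and its degree in $\gamma$ is bounded
independently of $p$. Comparing characteristic polynomials, we obtain
$$\prod_{t}\Big(z-\sum_j\mu_jt_j\Big)=\prod_{t'}\Big(z-\sum_j\mu_jg_j(\gamma)t'_j\Big).$$
Here $z$ and the $\mu_j$ are indeterminates, $t$ runs over the solutions of
$\theta f^{(p)}=\gamma+c^p-c$, and $t'$ runs over those of
$\theta f'^{(p)}=\gamma$.

These are identities between rational functions of bounded degree. They
therefore give an identity of the same form over a nonprincipal
ultraproduct of the fields $k_p$. Let $K_1$ be its algebraic closure. This
field has characteristic zero, and $r\mapsto(r^p)_p$ embeds $R$ in it. Regard
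$f$ and $f'$ as polynomials over $K_1$ by this embedding. The identity says
that $t_j=g_j(\gamma)t'_j$ for a suitable pair of critical points. Thus $f$
and $f'$ are linked, with $M_0=M=M'$.

Apply Lemma \ref{lema-flip}, and then Proposition \ref{prop-generation}
with $W=H^0(X,H)$. We obtain 2) over $K_1$. For a given $w$ and a given
lattice isomorphism, 2) says that two points with coordinates in
$\operatorname{Frac}R$ lie in the same torus orbit. So it also holds over
$K$.
\end{proof}

\begin{nota}
The theorem applies to formulas that hold only along a subvariety $S$ on
which $f$ and $f'$ are generically nondegenerate with connected supports.
Suppose that, for indeterminate $\beta$ and $\beta'=\Lambda\beta+c$ with
$\Lambda\in GL_d(\Z)$, the two restricted connections are projectively
equivalent and stay irreducible after every algebraic extension. By Schur's
lemma the equivalence is unique up to a scalar. So it can be taken rational
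in $\beta$, and it commutes with the $t^m$ up to scalars. Theorem
\ref{teo-fixed} over $\overline{\C(S)}$ then shows that the change of
variables is the restriction of a product of pivots.
\end{nota}

\section{Transformations for very generic parameters}\label{sec-generic}

Let $A$ and $A'$ be connected matrices, of any sizes. Let $S$ be an
irreducible complex variety with dominant maps
$$x:S\longrightarrow\C^A,\qquad x':S\longrightarrow\C^{A'},$$
and let $K$ be an algebraic closure of $\C(S)$. Maps that are only dominant
modulo the torus actions are reduced to this case by replacing $S$ with
$S\times T\times T'$. This section contains the proof of the following
result.

\begin{teo}\label{teo-main}
Let $\beta$ and $\beta'$ each be very generic. The following statements are
equivalent:
\begin{enumerate}
\item[1)] $x^*V_A(\beta)$ and $x'^*V_{A'}(\beta')$ are projectively
equivalent over $K$.
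\item[2)] There are a lattice isomorphism that identifies $A'$ with $A$ and
an element $w\in\cW_A$ such that
$$x'\in T(K)\cdot w(x),\qquad\beta'\in w(\beta)+\Z^d .$$
\end{enumerate}
\end{teo}

No relation between $\beta$ and $\beta'$ is assumed in 1), and the
correspondence $S$ may depend on them.

\begin{cor}
Assume that no column of $A$ satisfies $\sum_{F\in\cF}\ell_F(a)=2$. This
holds, for example, when the origin is interior to $\Delta$. Then every
transformation as in 1) is composed of a lattice isomorphism, the torus
action and contiguity.
\end{cor}

\begin{nota}
By Lemma \ref{lema-flip}, a transformation is determined by a subset of
$\cF$ and an identification of the matrices. So, modulo the torus action and
contiguity, there are at most $2^{|\cF|}\,|\!\operatorname{Aut}A|$
transformations.
\end{nota}

The implication $2)\Rightarrow1)$ follows from Proposition
\ref{prop-formula}. For the converse we first determine the change of
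variables and then the parameters.

\subsection{The change of variables}

We reduce modulo $p$ as in Section \ref{sec-fixed}. We may assume that $R$ is
smooth over $\Z[\beta]$ and over $\Z[\beta']$. After shrinking, $S$ has a
smooth affine model over $R$ with geometrically integral fibres, \'etale
coordinates $z_1,\dots,z_e$, and a coordinate ring that is free over $R$. We
may also assume that $x$ and $x'$ are smooth.

The $p$-curvature of a connection is
$\psi(\partial)=\nabla_\partial^p-\nabla_{\partial^p}$. Its values are
commuting linear operators. It is $p$-linear in $\partial$, and it is
compatible with inverse images, duals and tensor products
\cite[Section 5]{Katz70}.

\begin{lema}\label{lema-pcurv}
Let $\beta$ be very generic.
\begin{enumerate}
\item[1)] For large $p$, the joint eigenvalues of the operators
$\psi_a=\partial_a^p$ on the reduction of $V_A(\beta)$ are the vectors
$(t^a)_{a\in A}$, where $\sum_ax_a^pt^a\,a=\beta^p-\beta$. Each occurs once.
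\item[2)] If $g\in R[\gamma]$ is nonzero, then $g^{(p)}(\beta^p-\beta)\ne0$
in $k_p$ for large $p$.
\end{enumerate}
\end{lema}

\begin{proof}
The $\psi_a$ commute with the connection, and we have
$$(\partial^u-\partial^v)^p=\psi^u-\psi^v,\qquad
E_i^p-E_i=\sum_aa_ix_a^p\psi_a .$$
Apply these operators to the generator. We see that the eigenvalues lie on
the toric variety of $A$ and satisfy $\sum x_a^p\psi_a\,a=\beta^p-\beta$.
They lie in the open orbit, since $\ell_F(\beta^p-\beta)\neq0$ for all $F$.
The $N$ such points form one Galois orbit over
$\FF_p(x^p,\beta^p-\beta)$. They still do over $\FF_p(x,\beta)$, whose degree
over that field is a power of $p$. This proves 1).

The differentials $d(\beta_i^p-\beta_i)=-d\beta_i$ are linearly independent
over $k_p$. Hence the monomials of degree less than $p$ in the
$\beta_i^p-\beta_i$ are linearly independent over $k_p^p$. This proves 2).
\end{proof}

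Call $x^*V_A(\beta)$ and $x'^*V_{A'}(\beta')$ \emph{isospectral} if, for all
large $p$, the joint eigenvalues of their $p$-curvatures agree up to a
common translation. Projectively equivalent connections are isospectral,
once $S$ is replaced by a cover on which the equivalence is defined.

\begin{prop}\label{prop-isospectral}
If the two connections are isospectral, then statement 2) of Theorem
\ref{teo-main} holds with $\Q^d$ in place of $\Z^d$.
\end{prop}

\begin{proof}
\emph{Step 1: an identity in characteristic zero.} To the critical points
$t^{(i)}$ over $(x,\gamma)$ we attach the forms
$$\alpha_i=\sum_a(t^{(i)})^a\,dx_a,\qquad\bar\alpha=\frac1N\sum_i\alpha_i .$$
Since $\pi$ is finite, after shrinking $S$ the coefficients of
$$\Theta(\gamma)=\prod_i\Big(\zeta-\sum_j\mu_j\langle\alpha_i-\bar\alpha,\partial_{z_j}\rangle\Big)$$
as a polynomial in $\zeta,\mu$ lie in $\mathcal O(S)[\gamma]$. Expand the
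equation $\Theta(\gamma)=\Theta'(\gamma')$ in an $R$-basis of
$\mathcal O(S)$. This defines a closed subscheme $Z$ of
$\mathbb A^d_R\times\mathbb A^{d'}_R$.

The $p$-th powers of the basis elements are linearly independent over $k_p$,
because the fibres of $S$ are geometrically reduced. By the hypothesis and
Lemma \ref{lema-pcurv} 1), it follows that
\begin{equation}\label{eq-point}
(\beta^p-\beta,\ \beta'^p-\beta')\in Z^{(p)}(k_p).
\end{equation}
Enlarge $R$ so that the irreducible components of $Z_\C$ are defined over it.
By Lemma \ref{lema-pcurv} 2), for large $p$ the point (\ref{eq-point}) lies
on the twist of a component $Z_0$ that dominates both factors. Fix such a
component, and let $k$ be an algebraic closure of $\C(Z_0)$. In an algebraic
closure $\Omega$ of $\operatorname{Frac}(K\otimes_\C k)$ we can number the
critical points so that
\begin{equation}\label{eq-alpha}
\alpha_i-\bar\alpha=\alpha'_i-\bar\alpha'\qquad(1\le i\le N).
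\end{equation}
The $dx_a$ are linearly independent over $K$. So $\alpha_i$ determines
$t^{(i)}$, and likewise $\alpha'_i$ determines $t'^{(i)}$. The Galois group
therefore permutes both families in the same way. It acts as $S_N$, by Lemma
\ref{lema-monodromy}.

\medskip
\emph{Step 2: $Z_0$ is the graph of an affine map.} Let $\delta$ be a
derivation of $k/\C$, extended to $\Omega$ by zero on $K$. Let $\partial$ be
a derivation of $K/\C$, extended by zero on $k$. Put
$\mathsf H=\sum x_at^aaa^\top$. Differentiating $\gamma=\sum x_at^aa$ gives
$$\delta\gamma=\mathsf H\,\delta\log t,\qquad
\sum_a(\partial x_a)t^aa=-\mathsf H\,\partial\log t .$$
As $\mathsf H$ is symmetric, we get
$\delta\langle\alpha,\partial\rangle=-\langle\delta\gamma,\partial\log t\rangle$.
Put $s=t^{(1)}/t^{(2)}$ and $s'=t'^{(1)}/t'^{(2)}$. Then (\ref{eq-alpha})
yields the following equality of differentials of $\Omega$ over $k$:
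\begin{equation}\label{eq-dlog}
\langle\delta\gamma,d\log s\rangle=\langle\delta\gamma',d\log s'\rangle .
\end{equation}

Consider the $\Q$-vector space $U=\Omega^*/k^*$. The map $d\log$ is injective
on $k\otimes_\Q U$ \cite[Proposition 4]{Rosenlicht}. The coordinates of $s$
are linearly independent in $U$. Indeed, if $s^m\in k$, the transposition
$(1\,2)$ gives $s^{2m}=1$, and then $m=0$ by Lemma \ref{lema-monodromy} 1).
The same holds for $s'$.

As $\delta$ varies, $\delta\gamma$ runs over $k^d$ and $\delta\gamma'$ runs
over $k^{d'}$. So (\ref{eq-dlog}) shows that the coordinates of $s$ and those
of $s'$ span the same subspace of $U$. Hence $d=d'$, and there is $L\in
GL_d(\Q)$ such that $s'^{\,Lm}=s^m$ in $U$ and $\delta\gamma'=L\delta\gamma$
for all $\delta$. Thus $\gamma'-L\gamma\in\C^d$.

\medskip
\emph{Step 3: $f$ and $f'$ are linked.} We now have $K(\gamma)=K(\gamma')$,
and the coefficients of $\bar\alpha$ and $\bar\alpha'$ lie in this field. So
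(\ref{eq-alpha}) gives $K(t^{(1)})=K(t'^{(1)})$. For $m\in\Z^d\cap
L^{-1}\Z^d$ let
$$q_i=(t'^{(i)})^{Lm}/(t^{(i)})^m .$$
The quotient $q_1/q_2$ lies in $k$ and is inverted by the transposition
$(1\,2)$. So $q_1^2=q_2^2$. By double transitivity all the $q_i^2$ are equal,
and hence they lie in $K(\gamma)$. This proves that $f$ and $f'$ are linked.

Their coefficients are generic, so Lemma \ref{lema-flip} applies. It shows
that $L\in GL_d(\Z)$ and $\gamma'=L\gamma$.

The space $W$ is spanned by $1$ and the coefficients of $\alpha_1$, and
similarly for $W'$. By (\ref{eq-alpha}), the coefficients of
$\alpha_1-\alpha'_1$ lie in
$$K(\gamma)\cap H^0(X,H)=\operatorname{span}_K\{1,\gamma_1,\dots,\gamma_d\}\subseteq W\cap W'.$$
Hence $W=W'$. Proposition \ref{prop-generation} i) gives an element $w$ and an
identification $A'=A$ such that $x'\in T(K)\cdot w(x)$. Under this
identification $L$ is the linear part of $w$.

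\medskip
\emph{Step 4: the parameters.} We have proved that each of the finitely many
components $Z_0$ is the graph of a matrix $L$. So (\ref{eq-point}) says that
for every large $p$, and for one of these matrices, $\beta'-L\beta$ reduces to
a point of $\FF_p^d$. If a matrix occurs for infinitely many $p$, then
$\beta'-L\beta$ is algebraic over $\Q$. Since $\beta$ is very generic, only
one matrix has this property, and it must occur for all large $p$.

The minimal polynomial of each coordinate of $\beta'-L\beta$ then has a root
modulo almost every prime. By Chebotarev's theorem it is linear. Thus
$\beta'\in w(\beta)+\Q^d$.
\end{proof}

\subsection{The change of parameters}

\begin{lema}\label{lema-SL}
If $\beta$ is very generic, the connection $\operatorname{End}^0$ of
traceless endomorphisms of $x^*V_A(\beta)$ is irreducible over $K$. The
differential Galois group of $x^*V_A(\beta)$ over $K$ contains $SL_N$.
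\end{lema}

\begin{proof}
By Lemma \ref{lema-monodromy}, the cover of $S$ given by the orderings of the
critical points is geometrically irreducible for generic $\gamma$. This is a
constructible condition on $\operatorname{Spec}R[\gamma]$. By Lemma
\ref{lema-pcurv} 2) it holds for $S^{(p)}$ and $\gamma=\beta^p-\beta$ when
$p$ is large. The field $k_p(S)$ is purely inseparable over $k_p(S^{(p)})$.
Hence the eigenvalues $\xi_1,\dots,\xi_N$ of the $p$-curvature have Galois
group $S_N$ over $k_p(S)$. In particular the $p$-curvature generates a
separable field $\mathbb E$ of degree $N$. The same is true for every finite
cover of $S$.

On $\operatorname{End}^0$ the eigenvalues are the $\xi_i-\xi_j$ with $i\ne j$,
and zero, whose eigenspace lies in $\mathbb E$. The $\xi_i-\xi_j$ are
conjugate. They are also distinct, since the standard representation of $S_N$
is irreducible for $p>N$. So a subconnection contains all their eigenlines or
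none of them.

Suppose that $\operatorname{End}^0$ has a proper nonzero subconnection. We may
assume that it is defined on $S$. Either it or its orthogonal for the trace
form reduces into $\mathbb E$ for infinitely many $p$. That subconnection
generates a commutative separable algebra of dimension greater than one, which
is stable under the connection. Over $K$ this algebra contains a nontrivial
idempotent, and the idempotent is horizontal. So $x^*V_A(\beta)$ splits on a
finite cover of $S$. This contradicts the first paragraph.

Finally, the traceless part of the Lie algebra of the Galois group is a
submodule of $\mathfrak{sl}_N$. If it were zero, the group, which is connected
over $K$, would be commutative and $\mathfrak{sl}_N$ would be reducible. So it
is $\mathfrak{sl}_N$.
\end{proof}

\begin{lema}\label{lema-shift}
Let $\beta$ be very generic and $c\in\Q^d$. If $x^*V_A(\beta)$ and
$x^*V_A(\beta+c)$ are projectively equivalent over $K$, then $c\in\Z^d$.
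\end{lema}

\begin{proof}
By Lemma \ref{lema-SL}, the connection of homomorphisms between them has only
one subconnection of rank one. By Galois descent it is defined over
$\Q(\beta,x)$. Regard $\beta$ as a vector of indeterminates. We obtain a
bijection $\Phi$ of $V_A(\beta)$, with $\Phi r(\beta)=r(\beta-c)\Phi$, which
commutes with the connection up to a scalar form. Choose $h\ge1$ with
$m=hc\in\Z^d$. By the same uniqueness, $\Phi^h=r\,t^m$ for some
$r\in\Q(\beta,x)$.

Reduce modulo a large prime $p$. The operator $\Phi^p$ is linear, and it
conjugates each $\psi_a$ into $\psi_a$ plus a scalar. Taking traces shows that
these scalars are zero. So $\Phi^p$ lies in the field
$\mathbb E=\FF_p(\beta,x)(t^{(1)})$ generated by the $\psi_a$.

The operators $\psi_a$ and $t^{pa}$ are equal, since both are horizontal and
they agree on the generator. So $t^{pm}$ is the element $(t^{(1)})^m$ of
$\mathbb E$, and
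$$(\Phi^p)^h=\tilde r\,(t^{(1)})^m\qquad\text{with }\tilde r\in\FF_p(\beta,x).$$
Dividing by a conjugate, we see that $s^m$ is an $h$-th power in
$\FF_p(\beta,x,t^{(1)},t^{(2)})$. The degree of this field over
$\FF_p(x^p,t^{(1)},t^{(2)})$ is a power $p^j$. Taking norms, $s^{p^jm}$ is an
$h$-th power in the smaller field. By Lemma \ref{lema-monodromy} 1) this forces
$p^jm\in h\Z^d$. As $p\nmid h$, we get $c\in\Z^d$.
\end{proof}

We can now complete the proof of Theorem \ref{teo-main}. Assume 1).
Proposition \ref{prop-isospectral} gives $A'=A$, $x'\in T(K)\cdot w(x)$ and
$\beta'=w(\beta)+c$ with $c\in\Q^d$. By Proposition \ref{prop-formula},
$x'^*V_A(w\beta)$ is projectively equivalent to $x^*V_A(\beta)$, and hence to
$x'^*V_A(\beta')$. Lemma \ref{lema-shift} gives $c\in\Z^d$.

\section{Algebraic independence of hypergeometric functions}\label{sec-indep}

Let $A_1,\dots,A_q$ be connected matrices, with volumes $N_i$ and very generic
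parameters $\beta^{(i)}$. Let $x^{(i)}:S\to\C^{A_i}$ be dominant maps, and let
$K=\overline{\C(S)}$ as before. We say that two indices $i\ne j$ are
\emph{related} if there are an identification $A_i=A_j$, a sign $\epsilon$ and
an element $w\in\cW_{A_i}$ such that
$$x^{(j)}\in T(K)\cdot w(\epsilon x^{(i)}),\qquad
\beta^{(j)}\in w(\epsilon\beta^{(i)})+\Q^d .$$

\begin{teo}\label{teo-indep}
Assume that no two indices are related. Then the differential Galois group of
$\bigoplus_ix^{(i)*}V_{A_i}(\beta^{(i)})$ over $K$ contains $\prod_iSL_{N_i}$.

If $\varphi_i$ is a nonzero solution of the $i$-th system, and all the
$\varphi_i$ lie in one differential field extension of $K$, then
$\varphi_1,\dots,\varphi_q$ are algebraically independent over $K$. Together
with their derivatives they generate a field of transcendence degree
$N_1+\dots+N_q$.
\end{teo}

\begin{proof}
By Lemma \ref{lema-SL} the group of each summand contains $SL_{N_i}$. The
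criterion of Goursat, Kolchin and Ribet \cite[Proposition 1.8.2]{Katz90} then
says that the group of the sum contains the product, unless one summand is
projectively equivalent to another one or to its dual. Duality changes the sign
of the eigenvalues of the $p$-curvature. By Lemma \ref{lema-pcurv}, so does
replacing $(x,\beta)$ by $(-x,-\beta)$. In both cases Proposition
\ref{prop-isospectral} shows that the two indices are related.

Choose a basis of each $V_{A_i}(\beta^{(i)})$ that contains the generator. Each
$\varphi_i$ then gives a vector of $N_i$ functions, one of which is
$\varphi_i$. The polynomial relations over $K$ among all these functions form a
differential ideal. By Picard--Vessiot theory this ideal corresponds to a closed
subset of the product of the solution spaces that is stable under the Galois
group. Since every $\varphi_i$ is nonzero, the subset contains a tuple of nonzero
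vectors. The group $\prod SL_{N_i}$ is transitive on such tuples, so the ideal is
zero.
\end{proof}

\begin{nota}
No convergence is required in Theorem \ref{teo-indep}. It applies to the
divergent Gevrey series constructed in \cite{FF} as well as to holomorphic
solutions.
\end{nota}

\begin{thebibliography}{99}

\bibitem{Adolphson} A. Adolphson, Hypergeometric functions and rings generated
by monomials, \emph{Duke Math. J.} 73 (1994), 269--290.

\bibitem{BF} C. Berkesch and M.-C. Fern\'andez-Fern\'andez, Characteristic
cycles and Gevrey series solutions of $A$-hypergeometric systems, \emph{Algebra
Number Theory} 14 (2020), 323--347.

\bibitem{Cox} D. Cox, The homogeneous coordinate ring of a toric variety,
\emph{J. Algebraic Geom.} 4 (1995), 17--50.

\bibitem{Demazure} M. Demazure, Sous-groupes alg\'ebriques de rang maximum du
groupe de Cremona, \emph{Ann. Sci. \'Ecole Norm. Sup.} 3 (1970), 507--588.

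\bibitem{DM} J. Derezi\'nski and P. Majewski, From conformal group to symmetries
of hypergeometric type equations, arXiv:1505.02271.

\bibitem{EKP} P. Etingof, D. Kazhdan and A. Polishchuk, When is the Fourier
transform of an elementary function elementary?, \emph{Selecta Math.} 8 (2002),
27--66.

\bibitem{FF} M.-C. Fern\'andez-Fern\'andez, Irregular hypergeometric
$\D$-modules, \emph{Adv. Math.} 224 (2010), 1735--1764.

\bibitem{FMS} J. Forsg{\aa}rd, L. F. Matusevich and A. Sobieska, On
transformations of $A$-hypergeometric functions, arXiv:1703.03036.

\bibitem{GKZ} I. M. Gel'fand, A. V. Zelevinsky and M. M. Kapranov,
Hypergeometric functions and toral manifolds, \emph{Funct. Anal. Appl.} 23
(1989), 94--106.

\bibitem{Hrabowski} J. Hrabowski, Multiple hypergeometric functions and simple
Lie algebras $SL$ and $Sp$, \emph{SIAM J. Math. Anal.} 16 (1985), 876--886.

\bibitem{Katz70} N. Katz, Nilpotent connections and the monodromy theorem,
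\emph{Publ. Math. IH\'ES} 39 (1970), 175--232.

\bibitem{Katz82} N. Katz, A conjecture in the arithmetic theory of differential
equations, \emph{Bull. Soc. Math. France} 110 (1982), 203--239.

\bibitem{Katz90} N. Katz, \emph{Exponential Sums and Differential Equations},
Ann. of Math. Studies 124, Princeton, 1990.

\bibitem{Kimura} H. Kimura, Weyl group action on Radon hypergeometric function
and its symmetry, arXiv:2510.23120.

\bibitem{KK} H. Kimura and T. Koitabashi, Normalizer of maximal abelian
subgroups of $GL(n)$ and general hypergeometric functions, \emph{Kumamoto J.
Math.} 9 (1996), 13--43.

\bibitem{Kontsevich} M. Kontsevich, Holonomic $\D$-modules and positive
characteristic, \emph{Japan. J. Math.} 4 (2009), 1--25.

\bibitem{Kouchnirenko} A. G. Kouchnirenko, Poly\`edres de Newton et nombres de
Milnor, \emph{Invent. Math.} 32 (1976), 1--31.

\bibitem{LS} F. Loeser and C. Sabbah, \'Equations aux diff\'erences finies et
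d\'eterminants d'int\'egrales de fonctions multiformes, \emph{Comment. Math.
Helv.} 66 (1991), 458--503.

\bibitem{RS} J. Roques and M. F. Singer, On the algebraic dependence of
holonomic functions, arXiv:2011.01717.

\bibitem{Rosenlicht} M. Rosenlicht, On Liouville's theory of elementary
functions, \emph{Pacific J. Math.} 65 (1976), 485--492.

\bibitem{Saito96} M. Saito, Symmetry algebras of normal $A$-hypergeometric
systems, \emph{Hokkaido Math. J.} 25 (1996), 591--619.

\bibitem{Saito01} M. Saito, Isomorphism classes of $A$-hypergeometric systems,
\emph{Compositio Math.} 128 (2001), 323--338.

\bibitem{SW} M. Schulze and U. Walther, Irregularity of hypergeometric systems
via slopes along coordinate subspaces, \emph{Duke Math. J.} 142 (2008),
465--509.

\bibitem{Tan} S. Tan, Characteristic cycles and Gevrey irregularity in
hypergeometric families, arXiv:2610.12330.

\bibitem{Vidunas} R. Vid\=unas, Algebraic transformations of Gauss
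hypergeometric functions, \emph{Funkcial. Ekvac.} 52 (2009), 139--180.

\end{thebibliography}

\end{document}
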